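\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{\bf Gauge theorem, probabilistic representation and Wiener's criterion for non-symmetric elliptic operators with critical coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study the Dirichlet problem on an arbitrary bounded domain for a non-symmetric divergence form operator with drift $b$ and distributional potential $c-\dv\hat b$, without sign conditions. For $b,\hat b\in L^2$ and $c\in L^1$, the Feynman--Kac formula gives the smallest nonnegative solution of finite energy whenever one exists. For form-bounded coefficients satisfying G\aa rding's inequality, it solves the problem exactly when the principal eigenvalue is positive, and a truncated formula works whenever the solution is unique. In sharp Kato and Lorentz classes the solution is continuous, and Wiener's criterion is necessary and sufficient for boundary regularity.
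\end{abstract}

\section{Introduction and the Main Theorems}

Let $D\subset\R^d$, $d\ge1$, be bounded, open and connected. Nothing is assumed about $\partial D$. For $f\in C(\partial D)$ we consider the problem
\begin{equation}\label{P}
Lu=0\ \text{ in }D,\qquad u=f\ \text{ on }\partial D,
\end{equation}
where
\[
Lu=\frac12\sum_{i,j=1}^d\frac{\partial}{\partial x_j}\Big(a_{ij}\frac{\partial u}{\partial x_i}\Big)+\langle b,\nabla u\rangle+(c-\dv\hat b)u .
\]
The measurable matrix $A=(a_{ij})$ need not be symmetric. It satisfies $\langle\xi,A\xi\rangle\ge\lambda|\xi|^2$ and $|a_{ij}|\le1/\lambda$ for some $\lambda\in(0,1]$. Our only standing assumption on the other coefficients is
\[
W:=1+|b|^2+|\hat b|^2+|c|\in L^1(D).
\]
Outside $D$ we put $A=I$, $b=\hat b=0$ and $c=0$. We write $^*$ for the transpose, $\tilde a=(A+A^*)/2$, $H^1=H^{1,2}$, and
\[
\E^0(u,v)=\frac12\int\langle\nabla u,A\nabla v\rangle,\qquad
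\E(u,v)=\E^0(u,v)-\int\big(\langle b,\nabla u\rangle v+\langle\hat b,\nabla(uv)\rangle+cuv\big).
\]
The equation $Lu=0$ in $D$ means that $u\in H^1_{loc}(D)$ and $\E(u,v)=0$ for all $v\in C_0^\infty(D)$.

Let $(X_t,P_x)$ be the diffusion of the Dirichlet form $(\E^0,H^1(\R^d))$, let $M$ be its martingale part, and let $\tau=\tau_D=\inf\{t>0:X_t\notin D\}$. For a vector field $\xi\in L^2(\R^d)$, define $\xi^H\in H^1(\R^d)$ by
\[
\E^0(\xi^H,v)+\int\xi^Hv=-\int\langle\xi,\nabla v\rangle,\qquad v\in H^1(\R^d).
\]
Put $\Gamma^\xi_t=N_t^{\xi^H}-\int_0^t\xi^H(X_s)ds$, where $N^{\xi^H}$ is the zero energy part in Fukushima's decomposition. The multiplicative functional
\[
Z_t=\exp\Big(\int_0^t(\tilde a^{-1}b)^*(X_s)dM_s-\frac12\int_0^tb^*\tilde a^{-1}b(X_s)ds+\int_0^tc(X_s)ds+\Gamma_t^{\hat b}\Big)
\]
is positive and continuous under $P_x$ for $x$ outside a properly exceptional set $\N$. We ask when (\ref{P}) is solved by
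\begin{equation}\label{FK}
u(x)=E_x[Z_\tau f(X_\tau)].
\end{equation}
The function $h(x)=E_x[Z_\tau]$ is called the gauge.

Formulas of this kind start with Kakutani \cite{Kak}. The case $\hat b=0$ with Kato class coefficients is treated in \cite{ChungZhao,ChenZhao}. For $\hat b\ne0$, semigroup representations were found by Lunt, Lyons and Zhang \cite{LLZ}. They were extended to Hardy class perturbations of symmetric forms by Fitzsimmons and Kuwae \cite{FK}; see also \cite{CFKZ,MaSun}. Two results on (\ref{FK}) are closest to ours, and both concern Lipschitz domains.

Chen and Zhang \cite{CZ} proved that (\ref{FK}) is the unique continuous solution if the gauge is finite at one point. They need $\hat b\in L^p$ with $p>d$, and a symmetric $A$ for which Meyers's $L^p$ gradient estimate holds. Chen, Sun and Zhang \cite[Theorem 1.1]{CSZ} allowed every $A$ as above and proved (\ref{FK}) quasi-everywhere (q.e.) under the hypotheses
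\begin{gather}
|b|^2,\ |\hat b|^2,\ c\in L^{p\vee1}(D)\ \text{ for some }p>d/2,\label{C1}\\
c-\dv\hat b\le g\ \text{ for some }g\ge0\text{ with small norm in }L^{p\vee1}(D).\label{C2}
\end{gather}
Condition (\ref{C2}) forces $\dv\hat b$ to be a measure.

Spectral criteria for a bounded gauge are known for symmetric processes and Kato type perturbations, including zero energy ones \cite{KK}. The analytic model for such criteria is \cite{BNV}. Critical coefficients have been studied analytically since Stampacchia \cite{St}. Sakellaris \cite{Sak} proved boundedness, Harnack's inequality and interior continuity in the class (L) below. Mourgoglou \cite{Mou} obtained a Wiener type sufficient condition for boundary regularity, with Dini--Kato conditions on $\hat b$ and $c$. Mayboroda and Pacati \cite{MP} solved the continuous Dirichlet problem in one-sided chord-arc domains for form-bounded drifts under a one-sided condition on the divergence.

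Our first theorem needs no further hypothesis. Let $\V=H^1_0(D)\cap L^2(D;Wdx)$.

\begin{thm}\label{T1}
Let $F\ge0$ be Lipschitz on $\R^d$ and let $u_F(x)=E_x[Z_\tau F(X_\tau)]$. The equation $Lu=0$ has a nonnegative solution in $F+\V$ if and only if $u_F\in L^2(D;Wdx)$. In that case $u_F$ is the smallest such solution.
\end{thm}

For uniqueness we assume form-boundedness and G\aa rding's inequality.
\begin{itemize}
\item[(H)] There are $\beta>0$ and $\gamma\ge0$ such that, for all $v\in H^1_0(D)$,
\[
\int_DWv^2\le\beta\|\nabla v\|_2^2,\qquad \E(v,v)+\gamma\|v\|_2^2\ge\beta^{-1}\|\nabla v\|_2^2 .
\]
\end{itemize}
For $d\ge3$ this covers all $b,\hat b\in L^d$ and $c\in L^{d/2}$, as well as subcritical Hardy potentials. Under (H), the operator $-L$ with zero boundary condition has compact resolvent. Let $\lambda_1$ be the infimum of its real eigenvalues.

Since $D$ is arbitrary, the boundary condition in (\ref{P}) must be interpreted. Let $F\in C(\overline D)$ extend $f$. We require that
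\begin{equation}\label{BC}
\text{for every $\epsilon>0$ there is $w\in H^1_0(D)$ with $|u-F|\le\epsilon+w$ a.e.\ in $D$.}
\end{equation}
This does not depend on $F$. It holds if $u-F\in H_0^1(D)$, and also if $u\in C(\overline D)$ and $u|_{\partial D}=f$. We always take solutions to be quasi-continuous.

\begin{thm}\label{T2}
Assume {\rm(H)}.

{\rm(i)} The following are equivalent:
\begin{itemize}
\item[\rm(a)] $\lambda_1>0$;
\item[\rm(b)] $h(x)<\infty$ for some $x\in D\setminus\N$;
\item[\rm(c)] $h-1\in H^1_0(D)$;
\item[\rm(d)] problem (\ref{P}) with $f=1$ has a nonnegative solution.
\end{itemize}
If they hold, then (\ref{P}) has a unique solution for every $f\in C(\partial D)$, and (\ref{FK}) holds for q.e.\ $x\in D$.

{\rm(ii)} Problem (\ref{P}) has a unique solution for every $f\in C(\partial D)$ if and only if $0$ is not an eigenvalue. In that case there are $C,\alpha>0$ and a step function $\chi$, equal to $1$ on $(-\infty,0]$ and to $0$ on $(1,\infty)$, such that for all $f$ and all $t>0$
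\[
\big\|u-E_\cdot[\chi(\tau-t)Z_\tau f(X_\tau)]\big\|_{L^2(D)}\le Ce^{-\alpha t}\|f\|_\infty .
\]
\end{thm}

Thus the diffusion represents the solution whenever the problem is well posed, even if the gauge is identically infinite.

For continuity we use two classes of coefficients. The Kato class $K_d$ consists, for $d\ge2$, of the functions $g$ with
\[
\lim_{r\to0}\sup_x\int_0^rs^{1-d}\int_{B(x,s)}|g|\,dy\,ds=0 .
\]
For $d=1$ it consists of the uniformly locally integrable functions. Lorentz spaces are denoted by $L^{p,q}$.
\begin{itemize}
\item[(K)] $W\in K_d$, and $\hat b^H$ is continuous on $\R^d$.
\item[(L)] $d\ge3$, $b\in L^{d,q}$ for some $q<\infty$, $\hat b\in L^{d,1}$ and $c\in L^{d/2,1}$.
\end{itemize}
A boundary point is called regular if it is regular for the Laplacian.

\begin{thm}\label{T3}
Assume {\rm(K)} or {\rm(L)}. Then {\rm(H)} holds, and:

{\rm(i)} Every solution of (\ref{P}) is bounded, is continuous in $D$, and tends to $f(y)$ at every regular $y\in\partial D$.

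{\rm(ii)} If $y\in\partial D$ is not regular and $0$ is not an eigenvalue, then for some $f$ the solution does not tend to $f(y)$ at $y$.

{\rm(iii)} Under {\rm(K)} one can take $\N=\emptyset$. If moreover $\lambda_1>0$, then (\ref{FK}) holds for every $x\in D$.
\end{thm}

Condition (\ref{C1}) implies (K). For $d\ge2$ this follows from H\"older's inequality and \cite[Theorem 8.24]{GT}, and for $d=1$ it is immediate. So in the theorem of \cite{CSZ}, condition (\ref{C2}) is replaced by the necessary and sufficient condition $\lambda_1>0$, Lipschitz domains by all regular domains, and ``q.e.\ $x$'' by ``every $x$''. Condition (\ref{C1}) itself is relaxed to (K), or to (L) with the formula holding q.e.

Section 2 proves Theorems \ref{T1} and \ref{T2}, and Section 3 proves Theorem \ref{T3}. Section 4 shows that G\aa rding's inequality cannot be dropped from (H), that the continuity of $\hat b^H$ in $D$ is necessary in the Kato class, and that none of the three Lorentz conditions can be weakened. We do not obtain one condition that characterizes continuity in the whole class (H).

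\section{Proof of Theorems \ref{T1} and \ref{T2}}

The idea is to kill the process at a rate proportional to $W$. This gives the uniform integrability that (\ref{C2}) supplies in \cite{CSZ}. The lost mass is then restored by a series of positive terms. Smoothing $\hat b$ is taken from \cite{LLZ,CZ,CSZ}, and building minimal solutions by Neumann series is classical; see for instance \cite{FV}.

In Subsections 2.1 and 2.2, $D$ may be any bounded open set, and $b,\hat b\in L^2(\R^d)$ and $c\in L^1(\R^d)$ need not vanish outside it. We use the following known facts.
\begin{itemize}
\item[(F1)] $X$ is conservative, leaves Lebesgue measure invariant, and has a continuous transition density with two-sided Gaussian bounds \cite{Ar}.
\item[(F2)] If $\xi\in C_0^\infty$, then $\Gamma^\xi_t=-\int_0^t\dv\xi(X_s)ds$. If $\xi_k\to\xi$ in $L^2$, then along a subsequence $\Gamma^{\xi_k}\to\Gamma^\xi$ locally uniformly in $t$, $P_x$-a.s.\ for q.e.\ $x$ \cite[Lemma 2.2 and Subsection 2.1]{CSZ}.
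\item[(F3)] Let $F$ be Lipschitz, $u\in F+H^1_0(D)$ and $\psi\in L^2(D)$. Suppose that $\E^0(u,v)=\int\psi v$ for all $v\in H_0^1(D)$, and extend $u$ by $F$ off $D$. Then $du(X_t)=(\nabla u)^*(X_t)dM_t-\psi(X_t)dt$ on $[0,\tau]$, $P_x$-a.s.\ for q.e.\ $x$ \cite{Osh}.
\end{itemize}
Let $m$ be Lebesgue measure on $D$. Note that for real $s$,
\begin{equation}\label{pow}
Z^s\text{ is the functional of the triple }\Big(sb,\ s\hat b,\ sc+\frac{s^2-s}2\,b^*\tilde a^{-1}b\Big).
\end{equation}

\subsection{Proof of the representation of the minimal solution}

Put $\kappa=11/\lambda$, $J_t=\kappa\int_0^tW(X_s)ds$, $Y_t=e^{-J_t}Z_t$ and $\mathcal A(u,v)=\E(u,v)+\kappa\int_DWuv$. Young's inequality gives $\E(v,v)\ge\frac\lambda4\|\nabla v\|_2^2-\frac5\lambda\int Wv^2$. Hence
\begin{equation}\label{coer}
\mathcal A(v,v)\ge\frac\lambda4\|\nabla v\|_2^2+\int_DWv^2=:\|v\|_\V^2,\qquad v\in\V .
\end{equation}
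The form $\mathcal A$ is bounded on $\V$. For Lipschitz $F$ we have $|\mathcal A(F,v)|\le C\|v\|_\V$, where $C$ depends on $b,\hat b,c$ only through $\|W\|_{L^1(D)}$. Truncation shows that $C_0^\infty(D)$ is dense in $\V$.

\begin{lem}\label{killed}
Let $F$ be Lipschitz and $g\in L^2(D;W^{-1}dx)$. The unique $u\in F+\V$ with $\mathcal A(u,v)=\int gv$ for all $v\in\V$ is
\begin{equation}\label{rep0}
u(x)=E_x\Big[Y_\tau F(X_\tau)+\int_0^\tau Y_tg(X_t)dt\Big]\quad\text{a.e.}
\end{equation}
\end{lem}

\begin{proof}
By linearity and monotone convergence we may assume that $F,g\ge0$ and that $g$ is bounded. Testing with $u^-$ shows that $u\ge0$.

{\it Step 1: $b,\hat b,c\in C_0^\infty$.} The function $V=c-\dv\hat b-\kappa W$ is bounded, and (F2) gives $dY_t=Y_t\big((\tilde a^{-1}b)^*dM_t+Vdt\big)$. Apply (F3) with $\psi=\langle b,\nabla u\rangle+Vu+g$. Since $d\langle M^i,M^j\rangle_t=\tilde a_{ij}(X_t)dt$, It\^o's formula shows that
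\[
I_t=Y_{t\wedge\tau}u(X_{t\wedge\tau})+\int_0^{t\wedge\tau}Y_sg(X_s)ds
\]
is a nonnegative local martingale. By Fatou's lemma, ``$\ge$'' holds in (\ref{rep0}).

By (\ref{pow}), $Y^2$ is the functional of the triple $(2b,2\hat b,2c+b^*\tilde a^{-1}b-2\kappa W)$. The form of this triple also satisfies (\ref{coer}), because $2\kappa-21/\lambda\ge1$. The argument just given therefore applies to it. Taking $F=g=1$ and using the energy estimate, we get
\begin{equation}\label{L2}
E_m\Big[Y_\tau^2+\int_0^\tau Y_t^2dt\Big]\le C(d,\lambda,D,\|W\|_{L^1(D)}).
\end{equation}

For finite $T$, both $\sup_{t\le T}Y_t$ and $\sup_{t\le T}u(X_{t\wedge\tau})$ belong to $L^2(P_m)$. This follows from Doob's inequality, (F1) and (F3). So $I$ is a true martingale under $P_m$. Moreover
\[
E_m[Y_Tu(X_T);T<\tau]\le\|u\|_2\,E_m[Y_T^2;T<\tau]^{1/2},
\]
and by (\ref{L2}) this tends to $0$ along a sequence $T\to\infty$. Thus the two sides of (\ref{rep0}) have the same integral over $D$, and equality follows.

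{\it Step 2: the general case.} Choose $C_0^\infty$ coefficients with $b_k\to b$ and $\hat b_k\to\hat b$ in $L^2$, and $c_k\to c$ in $L^1$. Define $W_k$, $Y^k$ and $u_k$ accordingly. Then $W_k\to W$ in $L^1(D)$. By (F1) and (F2), along a subsequence $Y^k\to Y$ locally uniformly in $t$, $P_m$-a.s. The bound (\ref{L2}) is uniform in $k$, and $E_m\tau<\infty$. By uniform integrability, $u_k$ converges in $L^1(D)$ to the right side of (\ref{rep0}). Call this limit $u'$.

By (\ref{coer}), $u_k-F$ is bounded in $H_0^1(D)$ and $\sqrt{W_k}\,u_k$ is bounded in $L^2(D)$. Hence $u'\in F+\V$, $u_k\to u'$ weakly in $H^1(D)$, and $\sqrt{W_k}\,u_k\to\sqrt W\,u'$ weakly in $L^2(D)$. Also $\sqrt{W_k}\to\sqrt W$ and $c_k/\sqrt{W_k}\to c/\sqrt W$ strongly in $L^2(D)$. We can therefore pass to the limit in the equation for $u_k$, tested with $v\in C_0^\infty(D)$. This gives $u'=u$.
\end{proof}

Theorem \ref{T1} is the case $g=0$ of the next lemma.

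\begin{lem}\label{minimal}
Let $F\ge0$ be Lipschitz and $0\le g\in L^2(D)$. Put
\[
U(x)=E_x\Big[Z_\tau F(X_\tau)+\int_0^\tau Z_tg(X_t)dt\Big].
\]
The equation $Lu=-g$ has a nonnegative solution in $F+\V$ if and only if $U\in L^2(D;Wdx)$. In that case $U$ is the smallest one.
\end{lem}

\begin{proof}
Let $u_0$ be the function (\ref{rep0}), and put $S\varphi(x)=E_x\int_0^\tau Y_t\varphi(X_t)dJ_t$. The equation reads $\mathcal A(u,v)=\int(g+\kappa Wu)v$. By Lemma \ref{killed}, a function $u\in L^2(D;Wdx)$ is a solution in $F+\V$ if and only if $u=u_0+Su$ a.e.

The Markov property and the identity $\int_0^t(J_t-J_s)^ndJ_s=J_t^{n+1}/(n+1)$ give
\[
S^nu_0(x)=E_x\Big[Y_\tau\frac{J_\tau^n}{n!}F(X_\tau)+\int_0^\tau Y_t\frac{J_t^n}{n!}g(X_t)dt\Big].
\]
Hence $U=\sum_{n\ge0}S^nu_0$ and $U=u_0+SU$. By iteration, every nonnegative solution of $u=u_0+Su$ dominates $U$. Both assertions follow.
\end{proof}

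The following lemma passes from a.e.\ identities to pointwise ones.

\begin{lem}\label{upgrade}
Let $f\ge0$ and $U=E_\cdot[Z_\tau f(X_\tau)]$. Suppose that $U=u$ a.e., where $u:D\to[0,\infty]$. Then $U(x)=u(x)$ at each $x\in D\setminus\N$ for which $u(X_t)\to u(x)$ $P_x$-a.s.\ as $t\downarrow0$. In particular, $U=u$ q.e.\ if $u$ is quasi-continuous.
\end{lem}

\begin{proof}
By (F1) and the Markov property, $E_x[Z_\tau f(X_\tau)\mid\mathcal F_t]=Z_tu(X_t)$ a.s.\ on $\{t<\tau\}$. Let $t=1/n\to0$. The right side tends to $u(x)$. The left side tends to $U(x)$, by backward martingale convergence and Blumenthal's law. If $U(x)=\infty$, apply these to truncations of $Z_\tau f(X_\tau)$.
\end{proof}

\subsection{Proof of existence and uniqueness in the coercive case}

\begin{lem}\label{coercive}
Suppose that {\rm(H)} holds with $\gamma=0$.

{\rm(i)} If $u\in H^1_{loc}(D)$, $\eta\in C_0^\infty(D)$ and $\E(u,\eta^2u)=0$, then $\|\nabla(\eta u)\|_2\le C\|u\nabla\eta\|_2$, with $C=C(d,\lambda,\beta)$.

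{\rm(ii)} For $g\in L^2(D)$, the solution of $Lu=-g$ in $H^1_0(D)$ is $E_\cdot\int_0^\tau Z_tg(X_t)dt$.

{\rm(iii)} We have $h-1\in H_0^1(D)$. For each $f\in C(\partial D)$, problem (\ref{P}) has a unique solution, and it is given q.e.\ by (\ref{FK}). If $f$ is the restriction of a Lipschitz function $F$, this solution lies in $F+H^1_0(D)$.
\end{lem}

\begin{proof}
(i) A direct computation gives
\[
\E(\eta u,\eta u)-\E(u,\eta^2u)=\frac12\int u^2\langle\nabla\eta,A\nabla\eta\rangle+\frac12\int u\langle\nabla\eta,(A-A^*)\nabla(\eta u)\rangle-\int\eta u^2\langle b,\nabla\eta\rangle .
\]
By (H), the right side is at most $C\|u\nabla\eta\|_2\big(\|u\nabla\eta\|_2+\|\nabla(\eta u)\|_2\big)$. Coercivity gives the claim.

(ii), (iii) Here $\V=H^1_0(D)$. For $F,g\ge0$ as in Lemma \ref{minimal}, the Lax--Milgram solution is unique. It is nonnegative, as testing with $u^-$ shows. So it equals $U$. By linearity this proves (ii) and the representation for Lipschitz data, including $h-1\in H^1_0(D)$.

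Now let $F\in C(\overline D)$ extend $f$. Choose Lipschitz $F_n$ with $\epsilon_n=\sup_{\overline D}|F-F_n|\to0$. Define $u$ by (\ref{FK}) and put $u_n=E_\cdot[Z_\tau F_n(X_\tau)]$. Then $|u-u_n|\le\epsilon_nh$. By (i), $u_n\to u$ in $H^1_{loc}(D)$, so $Lu=0$. Also
\[
|u-F|\le2\epsilon_n+\epsilon_n|h-1|+|u_n-F_n|,
\]
which gives (\ref{BC}). Lemma \ref{upgrade}, applied to $f^\pm$, gives the formula q.e.

For uniqueness, we first show that if $Lu=0$ and $u\le w$ for some $w\in H_0^1(D)$, then $u\le0$. Take $w_n\in C_0^\infty(D)$ converging to $w$ in $H^1_0(D)$. Put $\rho_n=w-w_n$ and $v_n=(u-\rho_n)^+$. Since $v_n\le w_n^+$, the function $v_n$ has compact support, and
\[
\E(v_n,v_n)=\E(u-\rho_n,v_n)=-\E(\rho_n,v_n).
\]
Hence $\|\nabla v_n\|_2\le C\|\nabla\rho_n\|_2\to0$, and so $u^+=0$.

If $u$ solves (\ref{P}) with $f=0$, then by (\ref{BC}) we have $\pm u-\epsilon h\le w-\epsilon(h-1)\in H^1_0(D)$. Thus $|u|\le\epsilon h$ for every $\epsilon>0$, and $u=0$.
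\end{proof}

\subsection{Proof of the gauge theorem and of the truncated formula}

Assume (H), with $\gamma>0$. For $z\ge\gamma$ let $G_z=(z-L)^{-1}$, a compact operator on $L^2(D)$. Lemma \ref{coercive}, applied to $L-z$, gives
\begin{equation}\label{res}
G_zg(x)=E_x\int_0^\tau e^{-zt}Z_tg(X_t)dt .
\end{equation}
It also shows that $v_{f,z}=E_\cdot[e^{-z\tau}Z_\tau f(X_\tau)]$ is the unique solution of (\ref{P}) for $L-z$, and that $\|v_{f,z}\|_2\le C\|f\|_\infty$. Condition (\ref{BC}) implies $u\in L^2(D)$, and it is unaffected by adding an element of $H_0^1(D)$. Therefore
\begin{equation}\label{fred}
u\text{ solves (\ref{P})}\iff u\in L^2(D)\text{ and }u=v_{f,z}+zG_zu .
\end{equation}
Write $v_f=v_{f,\gamma}$ and $R=\gamma G_\gamma$.

\begin{proof}[Proof of Theorem \ref{T2}(i)]
Since $D$ is connected, the process killed on leaving $D$ is irreducible. As $Z>0$, (\ref{res}) shows that $Rg>0$ a.e.\ whenever $g\ge0$ and $g\ne0$. Let $r$ be the spectral radius of $R$. If $r>0$, the Krein--Rutman theorem gives nonzero $\varphi,\hat\varphi\ge0$ with $R\varphi=r\varphi$ and $R^*\hat\varphi=r\hat\varphi$. Both are then positive a.e. The real eigenvalues $\mu$ of $-L$ exceed $-\gamma$, and they correspond to the positive eigenvalues $\gamma/(\gamma+\mu)$ of $R$. Hence $\lambda_1>0$ if and only if $r<1$.

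The computation in the proof of Lemma \ref{minimal}, with $\gamma t$ in place of $J_t$, gives
\begin{equation}\label{series}
E_\cdot[Z_\tau f(X_\tau)]=\sum_{n\ge0}R^nv_f,\qquad f\ge0 .
\end{equation}
If $r<1$, the series converges in $L^2(D)$ to the unique solution of (\ref{fred}). With linearity and Lemma \ref{upgrade}, this proves (\ref{FK}) q.e., and also (b) and (d). Since $h=v_1+Rh$ and $v_1-1\in H_0^1(D)$, we get (c).

Let $r\ge1$. A nonnegative solution $u$ with $f=1$ would satisfy $(1-r)\int u\hat\varphi=\int v_1\hat\varphi>0$, which is impossible. So (d) fails.

Next, let $R'=R/r$ act on $[0,\infty]$-valued functions through (\ref{res}). By (\ref{series}), $h\ge v_1+R'h$. Thus $h_n=h\wedge n\varphi$ satisfies $R'h_n\le h_n$. Both sides have the same finite integral against $\hat\varphi$, so $R'h_n=h_n$. Letting $n\to\infty$ gives $R'h=h$, and hence $h\ge v_1+h$. Since $v_1>0$, it follows that $h=\infty$ a.e. By Lemma \ref{upgrade}, $h=\infty$ on $D\setminus\N$. So (b) and (c) fail.
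\end{proof}

Let $\{T_t\}$ be the semigroup of $(\E,H^1_0(D))$. It is holomorphic, and $T_t$ is compact for $t>0$. For a solution $u$ of (\ref{P}), let $\bar u$ equal $u$ on $D$ and $f$ on $\partial D$.

\begin{lem}\label{semi}
Let $t>0$, $g\in L^2(D)$, and let $u$ solve (\ref{P}). Then a.e.\ in $D$,
\[
T_tg=E_\cdot[Z_tg(X_t);t<\tau],\qquad u-T_tu=E_\cdot[Z_\tau f(X_\tau);\tau\le t].
\]
Consequently
\begin{equation}\label{mv}
u(x)=E_x[Z_{t\wedge\tau}\bar u(X_{t\wedge\tau})]\quad\text{for a.e. }x\in D .
\end{equation}
\end{lem}

\begin{proof}
By (\ref{res}), the two sides of the first identity have the same Laplace transform in $t$. Test with indicators from a countable generating $\pi$-system that contains $D$. This shows that the two operators agree for a.e.\ $t$. Both families are semigroups, and every $t>0$ is a sum of two such times. So they agree for all $t$.

By (\ref{fred}), both sides of the second identity have Laplace transform $v_{f,z}/z$ for $z>\gamma$. Both are right continuous in $L^2(D)$, the right side by dominated convergence. Hence they are equal.
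\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(ii)]
The first assertion is the Fredholm alternative for (\ref{fred}). If $0$ is not an eigenvalue, it also gives $\|u\|_2\le C\|f\|_\infty$.

Let $\mu_1,\dots,\mu_n$ be the complex eigenvalues of $-L$ with $\operatorname{Re}\mu_j\le0$, repeated according to algebraic multiplicity. There are finitely many of them, and none is $0$. Choose $\delta>0$ with $n\delta\le1$ and $e^{-\delta\mu_j}\neq1$ for all $j$. Put
\[
p(\zeta)=\prod_{j=1}^n\frac{\zeta-e^{-\delta\mu_j}}{1-e^{-\delta\mu_j}}=\sum_{j=0}^np_j\zeta^j,\qquad
\chi(s)=\sum_{j=0}^np_j1_{\{s\le j\delta\}} .
\]
The $p_j$ are real and sum to $1$, so $\chi$ has the stated form. The operator $p(T_\delta)$ annihilates the spectral subspace of $\mu_1,\dots,\mu_n$. On the complementary spectral subspace, $T_t$ decays exponentially. By Lemma \ref{semi},
\[
u-E_\cdot[\chi(\tau-t)Z_\tau f(X_\tau)]=\sum_{j=0}^np_jT_{t+j\delta}u=T_t\,p(T_\delta)u ,
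\]
and the estimate follows.
\end{proof}

\section{Proof of Theorem \ref{T3}}

We use the same boundary data to prove part (ii) in both cases. Let $y$ be irregular, so that $d\ge2$, and let $u_n$ be the solution with data $f_n(x)=(1-n|x-y|)^+$. Points are polar, so $v_{f_n}\to0$ in $L^2(D)$ by dominated convergence. By (\ref{fred}),
\begin{equation}\label{un}
\|u_n\|_2\to0 .
\end{equation}
We shall show that, for large $n$, $u_n$ does not tend to $1$ at $y$.

\subsection{Proof of continuity in the Kato class}

Kato functions are form-bounded with arbitrarily small relative bound, so (K) implies (H). As in \cite{CZ}, we remove the zero energy term by means of $e^{\hat b^H}$. The next lemma replaces Meyers's estimate.

\begin{lem}\label{kato}
Let $O$ be open, $w\in H^1_{loc}(O)$, $\rho\ge0$ and $\rho^2\in K_d$. Suppose that
\[
|\E^0(w,v)|\le\int\big(\rho|\nabla v|+\rho^2|v|+\rho|\nabla w||v|\big),\qquad v\in C_0^\infty(O).
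\]
Then $1_{O'}|\nabla w|^2\in K_d$ for every $O'\Subset O$.
\end{lem}

\begin{proof}
This is trivial for $d=1$, so let $d\ge2$. For $x$ near $O'$ and small $r$, put $B_r=B(x,r)$ and
\[
e(r)=r^{2-d}\int_{B_r}|\nabla w|^2,\qquad k(r)=r^{2-d}\int_{B_r}\rho^2 .
\]
All estimates below are uniform in $x$. We have $\int\rho^2v^2\le\epsilon(r)\|\nabla v\|_2^2$ for $v\in H^1_0(B_r)$, where $\epsilon(r)\to0$ as $r\to0$.

Let $w_0\in w+H^1_0(B_r)$ be $\E^0$-harmonic in $B_r$. Testing with $w-w_0$ gives
\[
r^{2-d}\int_{B_r}|\nabla(w-w_0)|^2\le Ck(r)+C\epsilon(r)e(r).
\]
De Giorgi's theorem and Caccioppoli's inequality give
\[
\int_{B_{\vartheta r}}|\nabla w_0|^2\le C\vartheta^{d-2+2\alpha}\int_{B_r}|\nabla w_0|^2,\qquad 0<\vartheta<1,
\]
for some $\alpha>0$. Fix $\vartheta$ small, and then $r_0$ small. We obtain $e(\vartheta r)\le\frac12e(r)+Ck(r)$ for $r\le r_0$. Hence $e(\vartheta^ir_0)\to0$ as $i\to\infty$, and
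\[
\sum_{j\ge i}e(\vartheta^jr_0)\le2e(\vartheta^ir_0)+C\sum_{j\ge i}k(\vartheta^jr_0)\to0 .
\]
This is the Kato condition.
\end{proof}

Assume (K) and put $\phi=\hat b^H$. Apply Lemma \ref{kato} to $\phi$ on a ball $O\supset\overline D$, with $\rho=|\hat b|+C1_O$. It gives $1_D|\nabla\phi|^2\in K_d$. By Fukushima's decomposition, for $t\le\tau$,
\[
\log Z_t=\phi(X_t)-\phi(X_0)+\int_0^t\xi^*(X_s)dM_s+\int_0^tV(X_s)ds,
\]
where $\xi=\tilde a^{-1}b-\nabla\phi$ and $V=c-\phi-\frac12b^*\tilde a^{-1}b$. Here $1_D(|\xi|^2+|V|)\in K_d$. So (F1) gives
\[
\lim_{t\downarrow0}\sup_xE_x\int_0^{t\wedge\tau}(|\xi|^2+|V|)(X_s)ds=0 .
\]

By absolute continuity of the transition function, the increments of $\log Z$ over $[s,t]$ with $s>0$ are defined under every $P_x$, $x\in D$. By the last display and the continuity of $\phi$, they converge as $s\downarrow0$. This defines $Z$ up to time $\tau$ with $\N=\emptyset$.

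The Cauchy--Schwarz and Khasminskii inequalities give $\sup_{x\in D,\,t\le1}E_x[Z_{t\wedge\tau}^2]<\infty$. Also $\log Z_{t\wedge\tau}\to0$ in probability as $t\downarrow0$, uniformly in $x$. Therefore
\[
\epsilon(t):=\sup_{x\in D}E_x|Z_{t\wedge\tau}-1|\to0\quad\text{as }t\downarrow0 .
\]
Let $u$ solve (\ref{P}). By (\ref{mv}), the Cauchy--Schwarz inequality and (F1), for $t\le1$ and a.e.\ $x$,
\begin{equation}\label{bd}
|u(x)|\le C\big(\|f\|_\infty P_x(\tau\le t)^{1/2}+t^{-d/4}\|u\|_2\big).
\end{equation}
So $u$ is bounded. Using (\ref{mv}) again,
\begin{equation}\label{close}
\big|u(x)-E_x[\bar u(X_{t\wedge\tau})]\big|\le C\epsilon(t)\quad\text{a.e.}
\end{equation}
The expectation in (\ref{close}) differs from the continuous function $E_x[(u1_D)(X_t)]$ by at most $CP_x(\tau\le t)$. This tends to $0$ locally uniformly in $D$ as $t\downarrow0$. Hence $u$ is continuous in $D$, and Lemma \ref{upgrade} gives part (iii).

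The regular points of $\E^0$ are those of the Laplacian \cite{LSW,GW}. If $y$ is regular, then $P_x(\tau>t)\to0$ and $E_x[\bar u(X_{t\wedge\tau})]\to f(y)$ as $x\to y$, for each $t>0$. Now (\ref{close}) proves part (i).

If $y$ is irregular, then $P_y(\tau=0)=0$. By (\ref{bd}) and the Markov property, for $0<s\le t\le1$,
\[
E_y[|u_n|(X_s);s<\tau]\le C\big(P_y(\tau\le2t)^{1/2}+t^{-d/4}\|u_n\|_2\big).
\]
Choose $t$ small and then, by (\ref{un}), $n$ large, so that the right side is less than $1/2$. If $u_n$ tended to $1$ at $y$, the left side would tend to $1$ as $s\downarrow0$. This proves part (ii). \qed

\subsection{Proof of interior continuity in the Lorentz class}

Assume (L). We may take $q\ge d$. Boundedness, interior continuity and Harnack's inequality in this class are due to Sakellaris \cite{Sak}. We give a short proof of the form of these results that we need. For a measurable set $E$, put
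\[
\varepsilon(E)=\|b1_E\|_{d,\infty}+\|\hat b1_E\|_{d,\infty}+\|c1_E\|_{d/2,\infty}.
\]
The Sobolev inequality in Lorentz spaces states that $\|gv\|_2\le C\|g\|_{d,\infty}\|\nabla v\|_2$. Hence
\begin{equation}\label{small}
|\E(v,v)-\E^0(v,v)|\le C\varepsilon(E)\|\nabla v\|_2^2\quad\text{if }v\in H^1(\R^d)\text{ vanishes off }E .
\end{equation}
Each coefficient is the sum of a bounded function and a function of arbitrarily small norm. So (H) holds, and $\varepsilon(E)\to0$ as $|E|\to0$. Fix $s_0>0$ such that $\E(v,v)\ge\frac\lambda4\|\nabla v\|_2^2$ whenever $|\{v\ne0\}|\le s_0$.

\begin{lem}\label{trunc}
There is a function $\Phi$ with $\Phi(0+)=0$ and the following property. Let $U$ be bounded and open, let $\varrho>0$, and let $w\in H^1_0(U)$ satisfy
\[
|\E(w,v)|\le\varrho\int\big(|\hat b||\nabla v|+(1+|c|)|v|\big),\qquad v\in H^1_0(U).
\]
If $k_0\ge0$ and $|\{|w|>k_0\}|\le s\le s_0$, then $\varrho+\|w\|_\infty\le(\varrho+k_0)e^{\Phi(s)}$.
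\end{lem}

\begin{proof}
We use Stampacchia's truncation. Write $^\#$ for the decreasing rearrangement, put $2^*=2d/(d-2)$, and let
\[
\sigma(s)=\|\hat b^\#\|_{L^2(0,s)}+\|1+c^\#\|_{L^{2d/(d+2)}(0,s)} .
\]
For $k\ge k_0$ and $v=(w-k)^+$ we have $\E(v,v)=\E(w,v)-k\E(1,v)$. Coercivity and Sobolev's inequality give
\[
\|v\|_{2^*}\le C(\varrho+k)\,\sigma(|\{w>k\}|).
\]
Put $t_j=2^{-j}s$ and $k_{j+1}=k_j+C(\varrho+k_j)\sigma(t_j)t_{j+1}^{-1/2^*}$. By Chebyshev's inequality and induction, $|\{w>k_j\}|\le t_j$ for all $j$. Splitting $(0,t_j)$ dyadically and exchanging the sums, we find
\[
C\sum_{j\ge0}\sigma(t_j)t_{j+1}^{-1/2^*}\le C'\int_0^s\big(t^{1/d}\hat b^\#(t)+t^{2/d}(1+c^\#(t))\big)\frac{dt}t=:\Phi(s).
\]
This is finite by (L). So $\varrho+k_j\le(\varrho+k_0)e^{\Phi(s)}$ for all $j$, which bounds $w$ from above. The same argument applies to $-w$.
\end{proof}

Lemma \ref{trunc} for $L-\gamma$, applied to $v_1-1$, shows that $v_1$ is bounded. Hence $\|v_f\|_\infty\le C\|f\|_\infty$. If $u$ solves (\ref{P}), then $w=u-v_f$ lies in $H_0^1(D)$ and $\E(w,v)=\gamma\int v_fv$. A second application of the lemma, with $k_0=s_0^{-1/2}\|w\|_2$, gives
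\begin{equation}\label{sup}
\|u\|_\infty\le C(\|f\|_\infty+\|u\|_2).
\end{equation}

Let $B$ be any ball with $|B|\le s_0$ and $e^{\Phi(|B|)}\le3/2$. Put $h_B=E_\cdot[Z_{\tau_B}]$ in $B$ and $h_B=1$ on $\partial B$. By Lemmas \ref{coercive} and \ref{trunc}, $Lh_B=0$ in $B$ and
\begin{equation}\label{hB}
\|h_B-1\|_\infty\le e^{\Phi(|B|)}-1\le1/2 .
\end{equation}
Lemma \ref{coercive}(i) for $h_B$ yields $\|\eta\nabla h_B\|_2\le C\|\nabla\eta\|_2$, first for $\eta\in C_0^\infty(B)$ and then for $\eta\in H_0^1(B)$.

Let $Lu=0$ in an open set $U\subset B$, and put $w=u/h_B$. For $k\in\R$ and $\eta\in C_0^\infty(U)$, the function $v=(u-kh_B)^\pm$ satisfies $\E(v,\eta^2v)=0$. Therefore
\[
\|\nabla(\eta(w-k)^\pm)\|_2=\|\nabla(\eta v/h_B)\|_2\le C\|\nabla(\eta v)\|_2\le C\|(w-k)^\pm\nabla\eta\|_2 .
\]
So $w$ belongs to a homogeneous De Giorgi class, with a constant independent of $B$ and $U$. By \cite{DT}, such functions are locally bounded in terms of their $L^2$ norm and are locally H\"older continuous. If they are nonnegative, they satisfy the scale invariant Harnack inequality.

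Write $u=h_Bw$ and let $B$ shrink to a point. By (\ref{hB}), the essential oscillation of $u$ at that point is $0$. Thus every solution of $Lu=0$ in an open subset of $\R^d$ is continuous there. In particular, $h_B$ is continuous in $B$.

\subsection{Proof of Wiener's criterion in the Lorentz class}

Let $y=0\in\partial D$, write $B_r=B(0,r)$, and fix a ball $B$ centered at $0$ for which (\ref{hB}) holds. Define probabilities
\[
dQ_x=h_B(x)^{-1}Z_{\tau_B}\,dP_x .
\]
For a stopping time $\sigma\le\tau_B$, the density on $\mathcal F_\sigma$ is $Z_\sigma h_B(X_\sigma)/h_B(x)$. So $X$ is strong Markov under $Q_x$ up to time $\tau_B$. Pointwise statements about $Q_x$ are understood q.e.; the exceptional sets are not hit.

Let $U\subset B$ be open, and let $g\ge0$ be such that $gh_B\in C(\partial U)$. By Lemma \ref{coercive} and Subsection 3.2, $x\mapsto E^Q_x[g(X_{\tau_U})]$ satisfies Harnack's inequality in $U$.

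Let $u$ solve (\ref{P}). By (\ref{mv}) and the Markov property, $Z_{t\wedge\tau}\bar u(X_{t\wedge\tau})$ is a right continuous $P_x$-martingale for a.e.\ $x$. Optional stopping and bounded convergence give, for $B_r\subset B$ and a.e.\ $x\in D\cap B_r$,
\begin{equation}\label{loc}
(u/h_B)(x)=E_x^Q\big[(\bar u/h_B)(X_{\tau\wedge\tau_{B_r}})\big].
\end{equation}

Put $r_k=2^{-k}$, $\Xi_k=\{x\notin D:r_k/2\le|x|\le r_k\}$ and $\delta_k=r_k^{2-d}\operatorname{cap}(\Xi_k)$, where $\operatorname{cap}$ is Newtonian capacity. By Wiener's test, $0$ is regular if and only if $\sum\delta_k=\infty$. Below, $k$ is large and constants do not depend on $k$.

We cannot expect hitting probabilities under $Q_x$ to be comparable with capacities. Instead we compare them up to a power close to $1$.

\medskip\noindent{\it Step 1: transience.} There is $\Lambda=2^{l+1}\ge16$, $l\in\mathbb N$, such that
\begin{equation}\label{trans}
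Q_x\big(X\text{ hits }\overline{B}_{2r_k}\text{ before }\tau_B\big)\le1/2\quad\text{for }|x|=\Lambda r_k .
\end{equation}
Indeed, take $F\in C_0^\infty(B_{4r_k})$ with $F=1$ on $B_{2r_k}$ and $\|\nabla F\|_2\le Cr_k^{(d-2)/2}$. Let $w$ solve $Lw=0$ in $B\setminus\overline B_{2r_k}$ with boundary data $F$. By Lemma \ref{coercive}, $w\ge0$ and the probability in (\ref{trans}) is at most $3w(x)$. The energy estimate and Sobolev's inequality give $\|w\|_{2^*}\le Cr_k^{(d-2)/2}$. By Harnack's inequality, $w\le C\Lambda^{-(d-2)/2}$ on $\{|x|=\Lambda r_k\}$, with $C$ independent of $\Lambda$. So a large $\Lambda$ works.

Fix such a $\Lambda$, and put
\[
\Omega_k=\{r_k/8<|x|<\Lambda r_k\},\qquad\Sigma_k=\{|x|=r_k/4\}\cup\{|x|=2r_k\}.
\]

\medskip\noindent{\it Step 2: comparison of $P$ and $Q$.} Let $\theta_k=C_0\varepsilon(\Omega_k)+r_k$, with $C_0$ a large constant. Since $q\ge d$, the $q$-th powers of the $L^{d,q}$ and $L^{d/2,q}$ norms are superadditive over disjoint sets. The annuli $\Omega_k$ have bounded overlap. Hence
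\begin{equation}\label{theta}
\sum_k\theta_k^q<\infty .
\end{equation}
In particular $\theta_k\le1/2$ for large $k$.

Let $1\le|s|\le1/\theta_k$. For the triple (\ref{pow}), the quantity $\varepsilon(\Omega_k)$ is at most $C/C_0$. By (\ref{small}), its form $\E_s$ is uniformly coercive on $H^1_0(\Omega_k)$ if $C_0$ is large. H\"older's inequality gives $|\E_s(1,v)|\le Cr_k^{(d-2)/2}\|\nabla v\|_2$ on that space. By Lemma \ref{coercive}(iii), the energy estimate and Poincar\'e's inequality,
\[
\int_{\Omega_k}E_x[Z_{\tau_{\Omega_k}}^s]\,dx\le Cr_k^d .
\]

Let $\mathbb P$ and $\mathbb Q$ be the averages of $P_x$ and $Q_x$ over a subset of $\Omega_k$ of measure comparable to $r_k^d$. Let $\mathsf A\in\mathcal F_{\tau_{\Omega_k}}$, and write $Z=Z_{\tau_{\Omega_k}}$ and $\theta=\theta_k$. By (\ref{hB}), $\mathbb Q(\mathsf A)$ is comparable to $\mathbb E[Z;\mathsf A]$. H\"older's inequality gives
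\[
\mathbb E[Z;\mathsf A]\le\mathbb P(\mathsf A)^{1-\theta}\,\mathbb E[Z^{1/\theta}]^\theta,\qquad
\mathbb P(\mathsf A)\le\mathbb E[Z;\mathsf A]^{1-\theta}\,\mathbb E[Z^{1-1/\theta}]^\theta .
\]
Moreover $t^{1-\theta}\le C(t+\theta^q)$ for all $t\ge0$. Indeed, if $t\ge\theta^{2q}$ then $t^{-\theta}\le\theta^{-2q\theta}\le C$, and otherwise $t^{1-\theta}\le t^{1/2}\le\theta^q$. We conclude that
\begin{equation}\label{PQ}
\mathbb Q(\mathsf A)\le C(\mathbb P(\mathsf A)+\theta_k^q),\qquad\mathbb P(\mathsf A)\le C(\mathbb Q(\mathsf A)+\theta_k^q).
\end{equation}

Let $\mathsf A_k$ be the event that $X$ enters $\Xi_k$ before leaving $\Omega_k$. Put $\pi_k(x)=Q_x(\mathsf A_k)$ in $\Omega_k$, and $\pi_k=0$ elsewhere. The function $P_x(\mathsf A_k)$ is the equilibrium potential of $\Xi_k$ in $\Omega_k$. By the Green function bounds of \cite{GW}, its average over $\Omega_k$ is at most $C\delta_k$. By the same bounds, it is at least $\delta_k/C$ on $\{3r_k/2<|x|<3r_k\}$. Now (\ref{PQ}) and Harnack's inequality give
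\begin{gather}
a_k:=\frac1{|\Omega_k|}\int_{\Omega_k}\pi_k\le C(\delta_k+\theta_k^q),\qquad\sup_{\Sigma_k}\pi_k\le Ca_k,\label{up}\\
\delta_k\le C(p_k+\theta_k^q),\qquad\text{where }p_k:=\inf_{|x|=2r_k}\pi_k .\label{low}
\end{gather}
The same argument applies to the probability $\psi_k(x)$, under $Q_x$, of leaving $\Omega_k$ through its outer sphere. It gives $\psi_k\ge1/C$ on $\Sigma_k$.

\medskip\noindent{\it Step 3: sufficiency.} Suppose that $\sum\delta_k=\infty$. By (\ref{theta}) and (\ref{low}), $\sum p_k$ diverges along some residue class modulo $l$. After first reaching $\{|x|=2r_k\}$, the process enters $D^c$ before reaching $\{|x|=2r_{k-l}\}$ with conditional probability at least $p_k$. Hence, for fixed $r$,
\[
Q_x(\tau_{B_r}\le\tau)\le\prod(1-p_k),
\]
where the product is over those $k$ in the class with $|x|<2r_k$ and $\Lambda r_k<r$. The product tends to $0$ as $x\to0$. Since $\bar u$ is bounded and $f/h_B$ is continuous at $0$, (\ref{loc}) with small $r$ shows that $u(x)\to f(0)$. This proves part (i).

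\medskip\noindent{\it Step 4: necessity.} Suppose that $\sum\delta_k<\infty$. By (\ref{theta}) and (\ref{up}), $\sum a_k<\infty$. Let $g_k(x)$ be the probability, under $Q_x$, of entering $\Xi_k$ before $\tau_B$, and put $\bar g_k=\sup_{\Sigma_k}g_k$.

A path that starts outside $\Omega_k$ must cross $\Sigma_k$ to reach $\Xi_k$. So $g_k\le\bar g_k$ off $\Omega_k$. By (\ref{trans}), $g_k\le\bar g_k/2$ on the outer sphere of $\Omega_k$. The strong Markov property therefore gives
\[
g_k\le\pi_k+(1-\psi_k/2)\,\bar g_k\quad\text{in }\Omega_k .
\]
Taking the supremum over $\Sigma_k$ and using (\ref{up}), we get $\bar g_k\le Ca_k$. Thus $g_k\le\pi_k+Ca_k$ throughout $B$. Consequently the average of $g_k$ over any shell $\{r_i/2<|x|<r_i\}\subset B$ is at most $Ca_k$.

Choose $j$ so large that $C\sum_{k\ge j}a_k<1/10$. The point $0$ is polar. So each shell with $i\ge j$ contains a set of positive measure of points $x$ with
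\begin{equation}\label{escape}
Q_x\big(X\text{ enters }\overline B_{r_j}\setminus D\text{ before }\tau_B\big)\le1/10 .
\end{equation}
Such points necessarily lie in $D$.

By (\ref{un}), (\ref{sup}) and the local bound of Subsection 3.2, the $u_n$ are uniformly bounded and tend to $0$ locally uniformly in $D$. By Harnack's inequality, the laws of $X_{\tau_B}$ under $Q_x$, for $x\in\frac12B$, are dominated by a single finite measure. Hence
\[
E_x^Q[(|u_n|1_D)(X_{\tau_B})]\to0\quad\text{uniformly in }x\in\tfrac12B .
\]
For large $n$, $f_n$ is supported in $B_{r_j}$. Apply (\ref{loc}) with $B_r=B$. At a.e.\ point satisfying (\ref{escape}) we obtain
\[
|u_n(x)|\le\frac32\Big(\frac2{10}+o(1)\Big),
\]
where $o(1)\to0$ as $n\to\infty$, uniformly in $x$. These points accumulate at $0$. So $u_n$ does not tend to $1$ at $0$ when $n$ is large. This proves part (ii) and completes the proof of Theorem \ref{T3}. \qed

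\section{Sharpness of the Hypotheses}

\noindent{\bf The continuity of $\hat b^H$.} {\it Let $W\in K_d$. If $Lu=0$ has a positive continuous solution in an open set $O\subset D$, then $\hat b^H$ is continuous in $O$.}

Indeed, Lemma \ref{kato}, applied locally with $\rho=C\sqrt W$, shows that $|\nabla u|^2$ is locally in $K_d$. Put $\psi=\log u$ and $w=\psi+\hat b^H$. Testing the equation with $v/u$ gives
\[
\E^0(w,v)+\int wv=\int\Big(\frac12\langle\nabla\psi,A\nabla\psi\rangle+\langle b,\nabla\psi\rangle+c+\psi\Big)v,\qquad v\in C_0^\infty(O).
\]
The function in parentheses is locally in $K_d$. So, locally, $w$ is the sum of the $1$-potential of a Kato function and a solution of the homogeneous equation. The first is continuous by (F1), and the second by De Giorgi's theorem. Hence $w$ and $\hat b^H$ are continuous in $O$.

\medskip
In the remaining examples, $d\ge3$ and $A=I$.

\medskip\noindent{\bf G\aa rding's inequality.} Let $D$ be the unit ball, $b=-\frac d2x/|x|^2$, $\hat b=0$ and $c=0$. Then $W$ is form-bounded by Hardy's inequality, and $h\le1$ because $Z$ is a supermartingale. But $1$ and $|x|^2$ both solve (\ref{P}) with $f=1$. So a finite gauge does not imply uniqueness if the second inequality in (H) is dropped.

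\medskip\noindent{\bf The indices of $\hat b$ and $c$.} Examples of this type are known; see \cite{Sak}. Let $D$ be the unit ball and $\ell(x)=\log(e/|x|)$. Then $\ell$ solves (\ref{P}) with $f=1$ in each of the cases
\[
\hat b=-b=\tfrac12\nabla\log\ell,\quad c=0;\qquad\text{or}\qquad b=\hat b=0,\quad c=\frac{d-2}{2|x|^2\ell}.
\]
In the first case $W\in K_d$ and $\hat b\in L^{d,q}$ for all $q>1$. In the second, $c\in L^{d/2,q}$ for all $q>1$. In both cases (H) holds. By Theorem \ref{T2}(i), the unbounded function $\ell$ is the only solution.

\medskip\noindent{\bf The index of $b$.} {\it There is a domain, all of whose boundary points are regular, and there are drifts of arbitrarily small $L^{d,\infty}$ norm, such that with $\hat b=0$ and $c=0$ problem (\ref{P}) has no solution in $C(\overline D)$ for some $f$.}

Put $\rho_k=(k+1)^{-1/(d-2)}$, $s_1=1/100$, $s_{k+1}=\rho_ks_k/100$ and $x_k=(10s_k,0,\dots,0)$. The balls $B(x_k,2s_k)$ are disjoint. For $0<\epsilon<1$ let
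\[
D=B(0,1)\setminus\Big(\{0\}\cup\bigcup_k\overline B(x_k,\rho_ks_k)\Big),\qquad
\omega(x)=\prod_k\min\Big\{1,\frac{|x-x_k|}{s_k}\Big\}^\epsilon ,
\]
and put $b=\frac12 1_D\nabla\log\omega$. The origin is regular because $\sum\rho_k^{d-2}=\infty$. All other boundary points have exterior balls.

We have $|b|=\epsilon/(2|x-x_k|)$ where $\rho_ks_k<|x-x_k|<s_k$, and $b=0$ elsewhere. The intervals $(\rho_ks_k,s_k)$ are disjoint and the $s_k$ decrease geometrically. Hence $\|b\|_{d,\infty}\le C\epsilon$.

In $D$, the equation $Lu=0$ is $\dv(\omega\nabla u)=0$. The weight $\omega$ is in Muckenhoupt's class $A_2$. To see this, consider a ball of radius $t$. If it meets some $B(x_k,s_k)$ with $s_k>2t$, then it lies in $B(x_k,2s_k)$, where $\omega$ is a truncated power. Otherwise the integral of $\omega^{-1}$ over it is at most $Ct^d+C\sum_{s_k\le2t}s_k^d\le Ct^d$, while $\omega\le1$. Also $\int_{B_t}\omega$ is comparable to $t^d$.

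By the Wiener test of Fabes, Jerison and Kenig \cite{FJK}, the origin is therefore regular for $\dv(\omega\nabla)$ only if
\[
\int_0^{1/2}\operatorname{cap}_\omega(\overline B_t\setminus D)\,t^{1-d}dt=\infty .
\]
The $\omega$-capacity of $\overline B(x_k,\rho_ks_k)$ is at most $C\rho_k^{d-2+\epsilon}s_k^{d-2}$. So the integral is at most $C\sum\rho_k^{d-2+\epsilon}<\infty$, and the origin is irregular for this equation. By the maximum principle, a solution in $C(\overline D)$ would coincide with the Perron solution. Hence for some $f$ there is none.

\end{document}
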